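\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\ab}{\mathrm Z}
\newcommand{\Pru}{\Z(p^\infty)}

\begin{document}

\title{On the inverse limit theorem for nilspace systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy proved that a compact nilspace with a finitely generated group of translations is an equivariant inverse limit of finite-rank nilspaces. We show that this conclusion holds if and only if every discrete abelian quotient of the group, taken with the uniform topology, is finitely generated. We also show that the Host--Kra structure theorem holds for a countable abelian group only if the group is finitely generated. We then replace nilsystems by translational systems, that is, by homogeneous spaces of nilpotent Polish groups. Answering a question of Jamneshan, Shalom and Tao, we construct an ergodic $\Z^\omega$-system of order $3$ that is not an inverse limit of such systems. In contrast, for every countable torsion-free abelian group, every ergodic system of order $k$ is a factor of a single $k$-step translational system. In this last result, Polish groups cannot be replaced by locally compact ones.
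\end{abstract}
\maketitle

\section{Introduction}

\noindent The structure theorem of Host and Kra \cite{HK} says that every ergodic $\Z$-system of order $k$ is an inverse limit of $k$-step nilsystems. Nilspace theory \cite{CamSzeg,Notes1,Notes2} splits this statement into two parts. The first part holds for every countable abelian group: an ergodic system of order $k$ is isomorphic to a $k$-step nilspace system with its Haar measure \cite[Theorem 5.11]{CS}. The second part is an inverse limit theorem for nilspace systems, proved for finitely generated groups by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}. In this paper we find the exact range of the second part, and we study what can replace it outside that range.

We follow the terminology of \cite{CGS}. Compact nilspaces are metrizable and of finite step, and morphisms are continuous. The translation group $\Theta(X)$ of a $k$-step compact nilspace $X$ carries the uniform topology, which makes it a $k$-step nilpotent Polish group. A \emph{nilspace $\Gamma$-system} is a compact nilspace $X$ with a continuous homomorphism $\Gamma\to\Theta(X)$. A map $\psi$ on $X$ is \emph{$H$-consistent}, for $H\subset\Theta(X)$, if $\psi(x)=\psi(y)$ implies $\psi(hx)=\psi(hy)$ for all $h\in H$. The theorem of \cite{CGS} states that if $H$ is a finitely generated group, then $X$ is a strict inverse limit of finite-rank nilspaces with $H$-consistent limit maps. The condition that turns out to govern this conclusion is the following.

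\begin{defn}
A topological group has \emph{finite type} if every continuous homomorphism from it to a discrete abelian group has finitely generated image.
\end{defn}

\begin{theorem}\label{thm:criterion}
Let $X$ be a compact nilspace and let $H$ be a subgroup of $\Theta(X)$, with the uniform topology. The following are equivalent.
\begin{enumerate}
\item $H$ has finite type.
\item Every fibration from $X$ to a finite-rank nilspace factors through an $H$-consistent fibration from $X$ to a finite-rank nilspace.
\item $X$ is a strict inverse limit of finite-rank nilspaces with $H$-consistent limit maps.
\end{enumerate}
\end{theorem}

\noindent For minimal actions, the sufficiency of (1) is essentially a theorem of Gutman, Manners and Varj\'u \cite{GMV3}; see Remark \ref{rem:GMV}. Theorem \ref{thm:criterion}, proved in Section \ref{sec:criterion}, removes minimality and adds the converse.

The next question is which groups satisfy the inverse limit theorem in all their minimal or ergodic actions. Counterexamples were known for particular groups (see \cite{Shalom} and the discussion in \cite{JST-CL}). Section \ref{sec:groups} gives the full answer. Throughout, ``order $k$'' means order at most $k$.

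\begin{theorem}\label{thm:groups}
Let $\Gamma$ be a topological group and let $k\geq 2$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has finite type.
\item Every $k$-step nilspace $\Gamma$-system is an inverse limit of finite-rank nilspace $\Gamma$-systems.
\item Every minimal $k$-step nilspace $\Gamma$-system is an inverse limit of nilsystems.
\end{enumerate}
Moreover, if $\Gamma$ is a countable discrete abelian group, then all ergodic $\Gamma$-systems of order $k$ are measure-theoretic inverse limits of nilsystems if and only if $\Gamma$ is finitely generated.
\end{theorem}

\noindent A structure theorem for larger groups must therefore use more general models. The standard candidates are the following.

\begin{defn}\label{def:transl}
A \emph{translational $\Gamma$-system} consists of a nilpotent Polish group $G$ acting continuously and transitively on a compact metric space $Y=G/\Lambda$, a $G$-invariant probability measure on $Y$, and a homomorphism $\phi:\Gamma\to G$. It is called \emph{$k$-step}, or \emph{locally compact}, if $G$ is so.
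\end{defn}

\noindent Jamneshan, Shalom and Tao proved that for any countable abelian group, ergodic systems of order $2$ are inverse limits of $2$-step locally compact translational systems \cite{JST-CL}. They asked whether some ergodic $\Z^\omega$-system of order $k$ fails to be an inverse limit of $k$-step translational systems \cite[Question 1.5]{JST-td}. Here $\Z^\omega$ is the free abelian group of countably infinite rank. We show that this happens already for $k=3$, even if no bound is placed on the step of the translational systems.

\begin{theorem}\label{thm:neg}
Let $\Gamma$ be a countable abelian group such that $n\Gamma$ is not finitely generated for any $n\geq1$. Then some ergodic $\Gamma$-system of order $3$ is not an inverse limit of translational $\Gamma$-systems. If $\Gamma$ is the Pr\"ufer group $\Pru$, or $\bigoplus_{p\in P}\Z/p\Z$ for an infinite set $P$ of primes greater than $3$, the system can be chosen so that it is not even a factor of an inverse limit of ergodic translational $\Gamma$-systems.
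\end{theorem}

\noindent For $\Z^\omega$ this leaves the possibility of passing to an extension. It is proved in \cite{CGS-via} that minimal $\Z^\omega$-systems of order $k$ are factors of inverse limits of \emph{polynomial orbit systems}, and the authors suggest that the same should hold with translational systems. Ackelsberg, Jamneshan and Shalom \cite{AJS} embed polynomial orbit systems in translational systems, and leave this statement open. For groups of bounded exponent, translational extensions were constructed in \cite{JST-towers}. In Section \ref{sec:pos} we prove the suggested statement for all torsion-free groups, and no inverse limit is needed.

\begin{theorem}\label{thm:pos}
Let $\Gamma$ be a countable torsion-free abelian group. Every minimal $\Gamma$-system of order $k$ is a topological factor of a minimal $\Gamma$-system $X'$ of order $k$ on which $\Theta(X')$ acts transitively. Every ergodic $\Gamma$-system of order $k$ is a factor of an ergodic $k$-step translational $\Gamma$-system.
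\end{theorem}

\noindent Every countable abelian group is a quotient of $\Z^\omega$, so Theorem \ref{thm:pos} applies to all of them once the acting group is enlarged. By Theorem \ref{thm:neg}, neither this enlargement nor the passage to an extension can be avoided in general. Our last result shows that non-locally-compact groups cannot be avoided either.

\begin{theorem}\label{thm:lc}
If a countable abelian group $\Gamma$ has infinite torsion-free rank, then some ergodic $\Gamma$-system of order $3$ is not a factor of an inverse limit of ergodic locally compact translational $\Gamma$-systems.
\end{theorem}

\noindent Theorems \ref{thm:neg} and \ref{thm:lc} are proved in Section \ref{sec:neg}. All our counterexamples come from one construction, which we describe first.

\section{Some examples obtained by suspension}\label{sec:ex}

\noindent In this section $\Gamma$ is a countable abelian group, and measure-preserving systems are defined on standard probability spaces. We put $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. For a $\T$-valued function $F$ and a transformation $g$, let $\partial_gF=F\circ g-F$. We call $F$ a \emph{polynomial of degree at most $d$} if all its $(d+1)$-fold derivatives along $\Gamma$ vanish. We call $F$ an \emph{eigenfunction} if each $\partial_\gamma F$ is constant; its \emph{eigenvalue} is then the character $\gamma\mapsto\partial_\gamma F$. In an ergodic system, eigenfunctions with the same eigenvalue differ by a constant, and those with different eigenvalues have orthogonal exponentials. We say that $F$ has an \emph{orthonormal orbit} if the functions $e(F\circ\gamma)$, $\gamma\in\Gamma$, are orthonormal.

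\begin{lemma}\label{lem:R}
Let $\mc Y$ be an invariant $\sigma$-algebra in an ergodic $\Gamma$-system. If every $\partial_\gamma F$ is $\mc Y$-measurable and $\mathbb E(e(F)|\mc Y)\neq0$, then $F$ is $\mc Y$-measurable.
\end{lemma}
\begin{proof}
The function $e(-F)\,\mathbb E(e(F)|\mc Y)$ is invariant, so it is a nonzero constant.
\end{proof}

Let $\Delta$ be a countable abelian group, let $\tau:\Delta\to\R$ be a homomorphism, let $z\in\Delta$ satisfy $\tau(z)=1$, and put $\Gamma=\Delta/\Z z$. Let $w_0:\Delta\to\T$ be a polynomial of degree at most $k$, where $k\geq 1$. Let $W\subset\T^\Delta$ be the closure of the set of shifts $\sigma_\delta w_0=w_0(\cdot+\delta)$. The group $\Delta$ acts on $\R\times W$ by $\delta(t,w)=(t+\tau(\delta),\sigma_\delta w)$, so $\Gamma$ acts on the compact space
\[
X=(\R\times W)/\Z z .
\]
We equip $X$ with any ergodic invariant probability measure $\mu$, and call it the \emph{suspension} of $w_0$.

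As a Borel space, we identify $X$ with $[0,1)\times W$. Let $\delta(\gamma,t)$ be the unique lift $\delta\in\Delta$ of $\gamma$ with $t+\tau(\delta)\in[0,1)$. For $\nu$ in the group ring $\Z[\Delta]$, put $F_\nu(t,w)=\sum_\delta\nu(\delta)w(\delta)$. Write $\nabla_\delta=[\delta]-1$, and let $I$ be the ideal generated by these elements. Then $F_\nu=0$ for $\nu\in I^{k+1}$, and
\begin{equation}\label{eq:act}
t\circ\gamma=t+\tau(\delta(\gamma,t)),\qquad F_\nu\circ\gamma=F_{[\delta(\gamma,t)]\nu}.
\end{equation}
In particular $t$ (mod $1$) is an eigenfunction.

\begin{lemma}\label{lem:susp}
The suspension $X$ has order $k$. If it is a factor of an inverse limit of ergodic $\Gamma$-systems $Y_n$, then it is a factor of some $Y_n$.
\end{lemma}
\begin{proof}
The Host--Kra measure $\mu^{[k+1]}$ is carried by the set $Q$ of \emph{dynamical $(k+1)$-cubes}, which is the closure of the set of configurations $((v\cdot h)x)_{v\in\{0,1\}^{k+1}}$ with $h\in\Gamma^{k+1}$ and $x\in X$. For the first claim it therefore suffices to show that an element of $Q$ is determined by all but one of its vertices (see \cite[\S4]{HK} or \cite[\S2]{AJS}).

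Let $\tilde Q$ be the set of dynamical $(k+1)$-cubes of the $\Delta$-action on $\R\times W$. We can lift $x$ and $h$ so that $t$ and all $\tau(h_i)$ lie in $[0,1)$, so by compactness $\tilde Q$ maps onto $Q$. If $(t_v,w_v)_v\in\tilde Q$, then $t_v$ is affine in $v$ and $\sum_v(-1)^{|v|}w_v=0$. Suppose that two elements of $\tilde Q$ have the same image off one vertex. Then $n_v=t_v-t'_v$ is affine and is an integer off that vertex, hence everywhere. Applying $n_vz$ at each vertex $v$ preserves $\tilde Q$, and makes the two elements agree off that vertex. They then agree everywhere.

For the second claim, let $\mc Y_n$ be the $\sigma$-algebra of $Y_n$. By Lemma \ref{lem:R}, the function $t$ is $\mc Y_n$-measurable for large $n$. Put $\epsilon=2^{-k-2}$, and take $n$ so large that also each $e(F_{[jz]})$ with $|j|\leq k$ is within $\epsilon$, in $L^2$, of a unimodular $\mc Y_n$-measurable function. Let $\delta\in\Delta$ have image $\gamma\in\Gamma$ and satisfy $|\tau(\delta)|\leq k$. By \eqref{eq:act} we have $F_{[\delta]}=F_{[jz]}\circ\gamma$ on the set where $\lfloor t+\tau(\delta)\rfloor=j$. At most two values of $j$ occur, so $e(F_{[\delta]})$ is within $2\epsilon$ of a unimodular $\mc Y_n$-measurable function. Hence $\mathbb E(e(F_\nu)|\mc Y_n)\neq0$ whenever
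\[
\nu=\nabla_{\delta_1}\cdots\nabla_{\delta_m},\qquad 0\leq m\leq k,\quad |\tau(\delta_i)|\leq1 .
\]
The elements $\delta$ with $|\tau(\delta)|\leq1$ generate $\Delta$, so for each $m$ these $\nu$ generate $I^m/I^{m+1}$. Also $\partial_\gamma F_\nu=F_{\nabla_{\delta(\gamma,t)}\nu}$. By Lemma \ref{lem:R} and downward induction on $m$, all $F_\nu$ with $\nu\in I^m$ are $\mc Y_n$-measurable. The case $m=0$ gives the claim.
\end{proof}

Below, $\Z_p$ and $\Q_p$ denote the $p$-adic integers and numbers, and $\{\cdot\}_p:\Q_p\to\Q_p/\Z_p\subset\T$ is the fractional part. Identities between continuous functions on $W$ are checked on the dense set of shifts of $w_0$.

\begin{example}\label{ex:pru}
Let $\Delta=\Z[1/p]$, let $\tau$ be the inclusion, and let $z=1$. Then $\Gamma=\Pru$, whose dual is $\Z_p$. Fix $\alpha\in\Z_p\setminus\Q$ and take $w_0(r)=\{\alpha r^3\}_p$. For $s\in\Delta$ put $Q_s=F_{\nabla_s}$ and $L_s=F_{\nabla_1\nabla_s}$. At the point $\sigma_rw_0$, the value of $F_{\nabla_s\nabla_u}$ is $\{6\alpha sur\}_p$ plus a constant, so $F_{\nabla_s\nabla_u}-L_{su}$ is constant.

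Choose $a_s\in\Z[1/p]$ with $\lambda_s:=6\alpha s-a_s\in\Z_p$, and let $\ell_s=L_s-a_st$. Writing $\delta=\delta(\gamma,t)$, we have $\partial_\gamma\ell_s=\{6\alpha s\delta\}_p-a_s\delta=\{\lambda_s\delta\}_p$. Thus $\ell_s$ is an eigenfunction with eigenvalue $\lambda_s\in\Q+\Q\lambda_1$, while $t$ has eigenvalue $1$. Let $\mc K$ be the $\sigma$-algebra generated by $t$ and all $\ell_s$. Since $\partial_\gamma Q_s=F_{\nabla_\delta\nabla_s}$ and $Q_{s+u}=Q_s+Q_u+F_{\nabla_s\nabla_u}$, we obtain that
\begin{equation}\label{eq:roots}
\partial_\gamma Q_s\quad\text{and}\quad p^nQ_{1/p^n}-Q_1\quad\text{are $\mc K$-measurable.}
\end{equation}
For $s\neq0$ the eigenvalues $1$ and $\lambda_s$ are linearly independent over $\Q$, so $(t,\ell_s)$ is uniformly distributed on $\T^2$. For $\gamma\neq0$, the function $\partial_\gamma Q_1$ equals $\ell_{\delta(\gamma,t)}$ plus a function of $t$, and $\delta(\gamma,t)\neq0$. Hence $Q_1$ has an orthonormal orbit.
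\end{example}

\begin{example}\label{ex:primes}
Let $P$ be an infinite set of primes greater than $3$. Let $\Delta=\sum_{p\in P}\frac1p\Z$, let $\tau$ be the inclusion, and let $z=1$. Then $\Gamma=\bigoplus_{p\in P}\Z/p\Z$. For $r\in\Delta$ let $x_p(r)\in\F_p$ be the residue of $pr\in\Z_p$. Take $w_0(r)=\sum_{p\in P}\{pr^3\}_p$, which is a finite sum for each $r$. For $l\in P$ put
\[
q=\sum_{p\in P}\frac{3x_p^2}{p},\qquad q_l=\sum_{p\in P\setminus\{l\}}\frac{3\,l^{-1}x_p^2}{p},
\]
where $l^{-1}$ is computed in $\F_p$. At the point $\sigma_rw_0$ we have
\[
F_{\nabla_1}=q(r),\qquad F_{\nabla_{1/l}}=q_l(r)+\{3r^2+3r/l+1/l^2\}_l,\qquad F_{\nabla_{1/l}^2}=\{6r/l+6/l^2\}_l .
\]
The last function takes finitely many values and determines $r$ modulo $l\Z_l$. It therefore determines $x_l(r)$ and the last term of $F_{\nabla_{1/l}}$. So $q$, $q_l$ and $x_l$ extend to continuous functions on $W$. They are $\sigma_1$-invariant, and thus descend to $X$. There $q$ and $q_l$ are polynomials of degree at most $2$, the $x_l$ are independent and uniformly distributed, and
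\begin{equation}\label{eq:lroots}
x_l\circ\gamma=x_l+\gamma_l,\qquad l\,q_l=q-3x_l^2/l .
\end{equation}
For $\gamma\neq0$, the function $\partial_\gamma q$ is a non-constant eigenfunction, so $q$ has an orthonormal orbit.
\end{example}

\noindent These two examples are in the spirit of Rudolph's non-homogeneous $\Z$-system of order $2$ \cite{Rudolph}: a quadratic function is given infinitely many roots. Here all the roots arise as derivatives of one cubic function, and by Lemma \ref{lem:susp} an inverse limit cannot separate them.

\begin{example}\label{ex:heis}
Suppose that $\Gamma$ has independent elements $e_0,e_1,\dots$ of infinite order. Let $1,\beta,\alpha_1,\alpha_2,\dots$ be real numbers linearly independent over $\Q$. Choose homomorphisms $s,s':\Gamma\to\R$ with $s(e_0)=1$, and with $s(e_j)=0$ and $s'(e_j)=\alpha_j$ for $j\geq1$. Take $\Delta=\Gamma\times\Z$, $z=(0,1)$, and
\[
\tau(\gamma,n)=\beta s(\gamma)+n,\qquad w_0(\gamma,n)=n\,s(\gamma)s'(\gamma)\bmod 1 .
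\]
For $j\geq1$ and $\gamma\in\Gamma$ put $R_j=F_{\nabla_{e_j}}$, $A_j=F_{\nabla_z\nabla_{e_j}}$ and $B_{j,\gamma}=F_{\nabla_\gamma\nabla_{e_j}}$. At the point $\sigma_{(\gamma',n)}w_0$ their values are $\alpha_jns(\gamma')$, $\alpha_js(\gamma')$ and $\alpha_jns(\gamma)$ respectively. With $m=-\lfloor t+\beta s(\gamma)\rfloor$, we have $\delta(\gamma,t)=(\gamma,m)$ and
\begin{equation}\label{eq:heis}
t\circ\gamma-t=\beta s(\gamma)+m,\qquad \partial_\gamma R_j=B_{j,\gamma}+mA_j+\alpha_js(\gamma)m .
\end{equation}
It follows from \eqref{eq:act} that $A_j$ and $B_{j,\gamma}-\alpha_js(\gamma)t$ are eigenfunctions. The eigenvalue of $A_j$ is $\alpha_js$, so $(t,A_1,\dots,A_n)$ is uniformly distributed on $\T^{n+1}$ for every $n$.
\end{example}

\section{Consistent fibrations exist exactly for groups of finite type}\label{sec:criterion}

\noindent This section is devoted to Theorem \ref{thm:criterion}. We write $\pi_{k-1}:X\to X_{k-1}$ for the canonical projection of a $k$-step nilspace, and $\ab_k(X)$ for its last structure group. A fibration $\psi:X\to Y$ induces a fibration $\psi_{(k-1)}:X_{k-1}\to Y_{k-1}$ and a surjective homomorphism $\phi_k:\ab_k(X)\to\ab_k(Y)$, with $\psi(x+z)=\psi(x)+\phi_k(z)$. Translations commute with the action of $\ab_k(X)$. Here and in Section \ref{sec:pos} we use the following known results.

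\begin{enumerate}
\item[(N1)] If $Y$ has finite rank, then every morphism from a compact $k$-step nilspace to $Y$ whose image has small enough diameter (in terms of $Y$ and $k$) is constant. The fibres of a fibration are sub-nilspaces \cite[Lemmas 3.2 and 3.4]{CGS}.
\item[(N2)] Every compact nilspace $X$ is a strict inverse limit of finite-rank nilspaces \cite{CamSzeg}. If $X$ is a strict inverse limit of any compact nilspaces, then every morphism from $X$ to a finite-rank nilspace factors through one of the limit maps. This last fact follows from (N1), as in \cite[\S3]{CGS}.
\item[(N3)] If $S\subset\Theta(X)$ is finite, then every fibration from $X$ to a finite-rank nilspace factors through an $S$-consistent one with finite-rank target \cite[\S4]{CGS}. If one fibration factors through another, then the connecting map is a fibration.
\item[(N4)] Fibre products along fibrations are compact nilspaces. Let $\psi:X\to Y$ and $w:X_{k-1}\to W$ be fibrations with finite-rank targets, such that $\psi_{(k-1)}$ factors through $w$. Then $(\psi,w\circ\pi_{k-1})$ is a fibration onto the finite-rank nilspace $Y\times_{Y_{k-1}}W$ \cite[Lemmas 4.2 and 4.3]{CGS}.
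\item[(N5)] If $Y$ has finite rank, then $\Theta(Y)$ is a Lie group. Its identity component $\Theta(Y)^0$ maps onto $\Theta(Y_{k-1})^0$, and is transitive on each of the finitely many connected components of $Y$ \cite[\S2.9]{Notes2}.
\end{enumerate}

We first record two consequences of (N1). The first is a form of the fact, used in \cite{GMV3}, that small translations descend along fibrations.

\begin{lemma}\label{lem:open}
Let $X,Y$ be compact nilspaces, with $Y$ of finite rank.
\begin{enumerate}
\item Every fibration $\psi:X\to Y$ is $U$-consistent for some open subgroup $U$ of $\Theta(X)$.
\item For $x\in X$ and $y\in Y$, the morphisms $X\to Y$ sending $x$ to $y$ form a discrete, hence countable, set in the uniform topology.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha$ is close to the identity, then $\psi\circ\alpha$ has small image on each fibre of $\psi$, and so it is constant there. Let $U$ be generated by a symmetric neighbourhood of the identity consisting of such $\alpha$. This proves (1).

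For (2), let $f,g$ be two such morphisms that are uniformly close, and let $Y$ be $k$-step. By induction on $k$ we have $\pi_{k-1}\circ f=\pi_{k-1}\circ g$. Then $f=g+h$ for a morphism $h:X\to\mc D_k(\ab_k(Y))$. Since $\ab_k(Y)$ acts freely on the compact space $Y$, the map $h$ is uniformly small. So $h$ is constant, and $h(x)=0$.
\end{proof}

The next lemma is what allows a reduction to finitely many translations.

\begin{lemma}\label{lem:LU}
If $H$ is a nilpotent topological group of finite type and $U$ is an open subgroup, then $H=UL$ for some finitely generated subgroup $L$.
\end{lemma}
\begin{proof}
Let $A$ be a discrete abelian group, and let $c:H^j\to A$ be continuous and a homomorphism in each variable. We claim that the values of $c$ generate a finitely generated group. For $j=1$ this is the hypothesis. In general $c$ vanishes on $V^j$ for some open subgroup $V$, and the discrete abelian group $H/V[H,H]$ is generated by the image of a finite set $S$. The group in question is therefore generated by those values of $c$ in which some argument lies in $S$. The claim follows by induction on $j$.

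Let $H_{(j)}$ be the lower central series of $H$. Apply the claim to the iterated commutator map $H^j\to H_{(j)}/(U\cap H_{(j)})H_{(j+1)}$. We obtain a finitely generated subgroup $L$ such that $H_{(j)}=(U\cap H_{(j)})(L\cap H_{(j)})H_{(j+1)}$ for all $j$. Since $H_{(j)}$ is central modulo $H_{(j+1)}$, induction gives $H=ULH_{(j)}$ for all $j$.
\end{proof}

For the converse implication we need the following.

\begin{lemma}\label{lem:noeth}
If $Y$ has finite rank, then every subgroup of $\Theta(Y)$ has finite type.
\end{lemma}
\begin{proof}
Let $Y$ be $k$-step and put $\ab=\ab_k(Y)$. We first show, by induction on $j+k$, that $M_j(Y)=\hom(Y,\mc D_j(\T))/\T$ is finitely generated. It is trivial if $j=0$ or $k=0$. For $f\in\hom(Y,\mc D_j(\T))$ and $z\in\ab$, the class of $\partial_zf$ lies in $M_{j-1}(Y)$. By (N1) this class depends only on the connected component of $z$. We thus get a homomorphism from $M_j(Y)$ to a finite power of $M_{j-1}(Y)$. If $f$ is in its kernel, then $z\mapsto\partial_zf$ is a character of $\ab$. If this character is trivial, then $f$ comes from $M_j(Y_{k-1})$. Since $\widehat\ab$ is finitely generated, the induction is complete.

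Let $K$ be the kernel of $\Theta(Y)\to\Theta(Y_{k-1})$. Each $\alpha\in K$ has the form $y\mapsto y+f(y)$ with $f\in\hom(Y,\mc D_{k-1}(\ab))$, and $\alpha\mapsto f$ is an injective homomorphism. Embedding $\ab$ in a torus, we deduce that $K/\ab$, and hence $K/\ab^0$, is finitely generated. By (N5), the group $\Theta(Y)/\Theta(Y)^0$ is an extension of a subgroup of $\Theta(Y_{k-1})/\Theta(Y_{k-1})^0$ by a quotient of $K/\ab^0$. Subgroups of finitely generated nilpotent groups are finitely generated, so by induction $\Theta(Y)/\Theta(Y)^0$ is finitely generated.

A closed subgroup of a connected nilpotent Lie group has a finitely generated group of components \cite[Chapter III]{Rag}. By the previous paragraph, the same is true of every closed subgroup of $\Theta(Y)$. Finally, a continuous homomorphism from $H\leq\Theta(Y)$ to a discrete group extends to the closure $\overline H$, with the same image, and it is trivial on $\overline H{}^0$.
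\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
$(1)\Rightarrow(2)$. We use induction on the step $k$ of $X$, the case $k=0$ being trivial. Let $\psi':X\to Y$ be a fibration with $Y$ of finite rank. By Lemmas \ref{lem:open} and \ref{lem:LU} we have $H=UL$, where $\psi'$ is $U$-consistent and $L$ is finitely generated. By (N3), applied to a finite symmetric generating set of $L$, the map $\psi'$ factors through an $L$-consistent fibration $q$ with finite-rank target. Therefore
\begin{equation}\label{eq:q}
q(x)=q(y)\quad\Longrightarrow\quad\psi'(hx)=\psi'(hy)\text{ for all }h\in H .
\end{equation}
From here the argument follows \cite[\S4]{CGS}. The image $H'$ of $H$ in $\Theta(X_{k-1})$ has finite type. By induction, $q_{(k-1)}$ factors through an $H'$-consistent fibration $w$ with finite-rank target. By (N4), the map $\psi=(\psi',w\circ\pi_{k-1})$ is a fibration with finite-rank target.

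Suppose that $\psi(x)=\psi(y)$. Then $q(x)$ and $q(y)$ lie in one fibre of $\pi_{k-1}$, so $q(x)=q(y+z)$ for some $z\in\ab_k(X)$. Hence $\psi'(x)=\psi'(y)+\phi_k(z)$, where $\phi_k$ is induced by $\psi'$, and so $\phi_k(z)=0$. Now \eqref{eq:q} gives $\psi'(hx)=\psi'(hy+z)=\psi'(hy)$ for all $h\in H$. Since $w\circ\pi_{k-1}$ is also $H$-consistent, so is $\psi$.

$(2)\Rightarrow(3)$. Let $\psi'_n$ be the limit maps of a presentation as in (N2). Given an $H$-consistent fibration $\psi_n$ with finite-rank target, (N2) shows that it factors through $\psi'_m$ for some $m>n$. Apply (2) to $\psi'_m$ to obtain $\psi_{n+1}$. The maps $\psi_n$ separate points, and they form the required system.

$(3)\Rightarrow(1)$. Let $\psi_n:X\to Y^{(n)}$ be the limit maps, and let $\chi$ be a continuous homomorphism from $H$ to a discrete abelian group. For some $\epsilon>0$, the map $\chi$ kills every $h$ that moves all points by less than $\epsilon$. By compactness, there are $n$ and $\eta>0$ such that $d(\psi_n(x),\psi_n(y))<\eta$ implies $d(x,y)<\epsilon$. So $\chi$ factors continuously through the image of $H$ in $\Theta(Y^{(n)})$, and Lemma \ref{lem:noeth} applies.
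\end{proof}

\begin{remark}\label{rem:GMV}
By Lemma \ref{lem:LU}, a nilpotent group of finite type is generated by any open subgroup together with a finite set. This condition was studied by Fujita and Shakhmatov \cite{FS}. For separable metrizable groups, it amounts to having a dense subgroup generated by a compact set, which is the hypothesis under which minimal systems are treated in \cite{GMV3}. Theorem \ref{thm:criterion} thus shows that this hypothesis, read in the uniform topology, is necessary for each individual system.
\end{remark}

\section{The groups for which the inverse limit theorem holds}\label{sec:groups}

\noindent To prove Theorem \ref{thm:groups}, we reduce to three kinds of torsion groups.

\begin{lemma}\label{lem:quot}
Let $A$ be an abelian group that is not finitely generated. Then $A$ has a quotient of one of the forms $\Pru$, $\bigoplus_{p\in P}\Z/p\Z$ or $\F_p^\omega$, where $P$ is an infinite set of primes greater than $3$. If no $nA$ with $n\geq1$ is finitely generated, then one of the first two forms occurs.
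\end{lemma}
\begin{proof}
Let $A'$ be a free subgroup with $A/A'$ torsion. If $A'$ has infinite rank, then it maps onto $\Z(2^\infty)$, and by divisibility this map extends to $A$. Otherwise $B=A/A'$ is infinite. If $nB=0$ for some $n\geq1$, then $nA$ is finitely generated, and $B$ is an infinite direct sum of cyclic groups of bounded order, so it maps onto some $\F_p^\omega$. If $B$ has unbounded exponent, then by Baire's theorem the compact group $\widehat B$ has an element of infinite order. So $B$ maps onto an infinite subgroup of $\Q/\Z$, and such a subgroup has a quotient of one of the first two forms.
\end{proof}

\begin{lemma}\label{lem:torsion}
A nilsystem on which the group acts through a torsion quotient is equicontinuous.
\end{lemma}
\begin{proof}
Write the system as $G/\Lambda$, with $G$ acting faithfully. For $g\in G$, the map $x\mapsto[g,x]$ has a constant iterate, so $\mathrm{Ad}(g)$ is unipotent. If $g$ has finite order, then $\mathrm{Ad}(g)$ is trivial, and so $g$ commutes with $G^0$. Nearby points of $G/\Lambda$ differ by small elements of $G^0$, so the maps commuting with $G^0$ form an equicontinuous family.
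\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
A continuous image of a group of finite type has finite type, so (1) implies (2) by Theorem \ref{thm:criterion}. Next, suppose that $\Gamma$ acts minimally on a finite-rank nilspace $Y$. By (N5), the Lie group generated by $\Theta(Y)^0$ and the image of $\Gamma$ is transitive on $Y$. Its stabilizers are discrete by Lemma \ref{lem:open}. So (2) implies (3).

Suppose that (1) fails. Then $\Gamma$ has a discrete quotient $A$ of one of the forms in Lemma \ref{lem:quot}. In each case there is an ergodic $A$-system of order $2$ carrying a function with an orthonormal orbit. In the first two cases, take the factor of Example \ref{ex:pru} or \ref{ex:primes} given by $w\mapsto\sigma_1w-w$. This is a suspension of a quadratic polynomial, and it carries $Q_1$ or $q$. For $A=\F_p^\omega$, take $\Delta=A\times\Z$, $z=(0,1)$, $\tau(a,n)=n$ and $w_0(a,n)=\sum_ia_{2i-1}a_{2i}/p$. For $a\neq0$ the derivative $\partial_aF_{[0]}$ is a non-constant eigenfunction, so $F_{[0]}$ has an orthonormal orbit.

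By \cite[Theorem 5.11]{CS}, this system is isomorphic to a $2$-step nilspace system with its Haar measure. The latter system is distal, and it has an ergodic measure of full support, so it is minimal. View it as a $\Gamma$-system. On each of its nilsystem factors, topological or measurable, $\Gamma$ acts through $A$. By Lemma \ref{lem:torsion}, in an inverse limit of such factors every orbit in $L^2$ is precompact. This rules out an infinite orthonormal orbit. Thus (3) fails, and so does its measure-theoretic form.

Finally, a discrete abelian group has finite type exactly when it is finitely generated, and in that case the measure-theoretic statement is \cite[Theorem 5.12]{CS}.
\end{proof}

\section{Translational systems do not restore the inverse limit theorem}\label{sec:neg}

\noindent Definition \ref{def:transl} assumes no compatibility between $G$ and the Host--Kra factors. The next two lemmas make up for this. We suppress $\phi$ from the notation, and we say that $g$ \emph{shifts} a function $F$ if $\partial_gF$ is constant.

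\begin{lemma}\label{lem:poly}
Let $G/\Lambda$ be an ergodic translational $\Gamma$-system. For every $d$ there is $d'$ such that if $F$ is a polynomial of degree at most $d$ and $g\in G$, then $F\circ g$ is a polynomial of degree at most $d'$. The elements of $G$ that shift a given polynomial form an open subgroup.
\end{lemma}
\begin{proof}
Let $G$ be $c$-step. Suppose that $N\trianglelefteq N'\leq G$ and that $N$ is ergodic. Let $M_d$ be the $N'$-module of functions that are polynomials of degree at most $d$ with respect to $N$. The $d$-fold derivatives of such a function are constants. They embed $M_d/M_{d-1}$ equivariantly in $\mathrm{Hom}((N/[N,N])^{\otimes d},\T)$, on which $N'$ acts by conjugation. The $c$-th power of the augmentation ideal of $N'$ kills $N/[N,N]$, so for $d\geq1$ its $cd$-th power maps $M_d$ into $M_{d-1}$. As $M_0$ consists of constants, the elements of $M_d$ are polynomials with respect to $N'$, of degree bounded in terms of $c$ and $d$.

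Apply this along the subnormal chain of subgroups $\phi(\Gamma)G_{(j)}$, where $G_{(j)}$ is the lower central series. We find that $F$ is a polynomial of bounded degree $d'$ with respect to $G$. The same then holds for $F\circ g$, which proves the first claim.

A polynomial $F'$ of degree at most $d'$ with $\|e(F')-1\|_2<2^{-d'}$ is constant. Indeed, its derivatives are constant by induction on $d'$, and then Lemma \ref{lem:R} applies to the trivial $\sigma$-algebra. Taking $F'=\partial_gF$ with $g$ near the identity gives the second claim.
\end{proof}

We use Effros's theorem \cite{Effros}: if a Polish group acts continuously and transitively on a compact metric space, then the orbit maps are open. Thus an open subgroup of $G$ has finitely many orbits on $G/\Lambda$, each open and of positive measure. If the subgroup contains the ergodic group $\phi(\Gamma)$, then it is transitive.

\begin{lemma}\label{lem:normal}
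Let a nilpotent Polish group $G$ act continuously and transitively on a compact metric space $Y$, preserving a probability measure. Let $N$ be a normal subgroup, and let $f\in L^2(Y)$ be $N$-invariant. If $A\leq G$ satisfies $[G,A]\subset N$, then the $A$-orbit of $f$ is precompact. If $N=G$, then $f$ is constant.
\end{lemma}
\begin{proof}
By Effros's theorem and compactness, any two sufficiently close points of $Y$ differ by an element of a prescribed neighbourhood of the identity. So the homeomorphisms commuting with $G$ form an equicontinuous family.

Put $N_0=N$ and $N_{j+1}=[G,N_j]$. Suppose that $N_{j+1}$ acts trivially, as it does for large $j$. Then the closure of $N_j$ in the homeomorphism group of $Y$ is a compact group $K$ that commutes with $G$, preserves the measure and fixes $f$. We may therefore replace $Y$ by $Y/K$, on which $N_j$ acts trivially. After finitely many steps, $N$ acts trivially. Then $A$ commutes with $G$ on $Y$, so it acts equicontinuously. If $N=G$, then $Y$ is now a point.
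\end{proof}

\begin{proposition}\label{prop:neg}
Neither the system in Example \ref{ex:pru} nor the one in Example \ref{ex:primes} is a factor of an ergodic translational $\Gamma$-system.
\end{proposition}
\begin{proof}
Suppose that one of them is a factor of $G/\Lambda$, and regard its functions as functions on $G/\Lambda$.

Consider first Example \ref{ex:pru}. Let $M$ be the normal closure of $\phi(\Gamma)$ in $G$. The group $M/[M,M]$ is divisible and torsion, so its tensor square vanishes. Hence $[M,M]=[M,[M,M]]$, and by nilpotency $M$ is an abelian $p$-group. Since $M$ commutes with the ergodic action of $\Gamma$, it shifts every eigenfunction. Since $M$ is normal, it follows that $F\circ g$ is an eigenfunction for every eigenfunction $F$ and every $g\in G$.

Let $G_1$ be the open subgroup of elements shifting $t$ and $\ell_1$. It contains $\phi(\Gamma)$, so it is transitive. For each $s$, some nonzero multiple of $\ell_s$ is, up to a constant, an integer combination of $t$ and $\ell_1$. So for $g\in G_1$, the eigenvalue of $\partial_g\ell_s$ is a torsion element of $\Z_p$, and hence it is $0$. Thus $G_1$ shifts every $\ell_s$.

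The group $N=[G_1,\phi(\Gamma)]$ is normal in $G_1$, is contained in $M$, and fixes all $\mc K$-measurable functions. Let $h\in N$. By \eqref{eq:roots}, the function $\partial_hQ_s$ is $\Gamma$-invariant, so it is a constant $\kappa_s(h)$. Each $\kappa_s$ is a homomorphism on $N$, and by \eqref{eq:roots} again $\kappa_1=p^n\kappa_{1/p^n}$. Choosing $n$ with $h^{p^n}=1$, we get $\kappa_1(h)=0$. So $Q_1$ is $N$-invariant. By Lemma \ref{lem:normal} applied to $G_1$, the $\Gamma$-orbit of $e(Q_1)$ is precompact. This contradicts its orthonormality.

Now consider Example \ref{ex:primes}. Let $d'$ be given by Lemma \ref{lem:poly} for $d=2$, and let $G_1$ be the open subgroup of elements shifting $q$. Fix $g\in G_1$ and $l\in P$ with $l>2d'$. Let $u$ be the standard generator of $\Z/l\Z\subset\Gamma$. Every polynomial $F$ of degree less than $l$ satisfies $l\,\partial_uF=0$. Indeed, the identity $(1+\partial_u)^l=1$ gives
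\[
(1+c_1\partial_u+c_2\partial_u^2+\cdots)\,l\,\partial_uF=0
\]
for some integers $c_i$, and the first factor is invertible on polynomials. Taking $F=\partial_gq_l$ and using \eqref{eq:lroots}, we find that the $\F_l$-valued function $(x_l\circ g)^2-x_l^2$ is $u$-invariant.

For almost every $y$, the map $j\mapsto x_l(gu^jy)$ is given by a polynomial $a\in\F_l[j]$ of degree at most $d'$. Put $b(j)=x_l(y)+j$. Then $(a-b)(a+b)$ is constant on $\F_l$ and has degree less than $l$, so it is a constant polynomial. If this constant were nonzero, then both factors, and hence $b$, would be constant. So it is zero, which shows that $x_l^2\circ g=x_l^2$.

By Lemma \ref{lem:normal} applied to each orbit of $G_1$, the sequence $(x_l^2)_{l>2d'}$ takes only finitely many values outside a null set. This is impossible, because the $x_l$ are independent and uniformly distributed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
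The last sentence of the theorem follows from Proposition \ref{prop:neg} and Lemma \ref{lem:susp}. In general, by Lemma \ref{lem:quot}, the group $\Gamma$ maps onto one of these two groups, say $A$. View the corresponding example as a $\Gamma$-system, and let $G/\Lambda$ be a translational factor of it. The kernel of $\Gamma\to A$ acts trivially on $G/\Lambda$ almost everywhere, and hence everywhere. Dividing $G$ by the kernel of its action, we see that this factor is a translational $A$-system. So the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
By Lemma \ref{lem:susp}, it suffices to show that Example \ref{ex:heis} is not a factor of an ergodic locally compact translational system $G/\Lambda$. Suppose that it is. By the Gleason--Yamabe theorem, $G$ has an open subgroup $G_2$ with a compact normal subgroup $C$ such that $G_2/C$ is a Lie group, of dimension $d$ say. Let $\Xi=(t,A_1,\dots,A_{d+1})$, and let $G_1$ be the open transitive subgroup of elements shifting $\Xi$. Then $\theta(g)=\partial_g\Xi$ defines a continuous homomorphism $G_1\to\T^{d+2}$.

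By Fubini's theorem, $\Xi$ takes almost all its values in one coset of $\theta(G_1)$. Since $\Xi$ is uniformly distributed, $\theta$ is surjective. It is therefore open, and so $\theta(G_1\cap G_2)=\T^{d+2}$. It follows that $\theta(C\cap G_1)$ has dimension at least $2$. One-parameter subgroups lift through surjective homomorphisms of compact groups. So $C\cap G_1$ has a one-parameter subgroup $(h_\lambda)_{\lambda\in\R}$ that fixes $t$ and satisfies $\partial_{h_\lambda}A_j=\lambda v$, for some $j$ and some real $v\neq0$. Write $R=R_j$.

By Lemma \ref{lem:poly}, the identity component $G^0$ shifts every eigenfunction. Put $N_0=G^0$ and $N_{i+1}=[N_i,\phi(\Gamma)]$. These groups are connected, and they are trivial for large $i$. The group $N_1$ fixes every eigenfunction, so by \eqref{eq:heis} it fixes every $\partial_\gamma R$. If $N_{i+1}$ shifts $R$, then commuting $h\in N_i$ past $\gamma$ gives
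\begin{equation}\label{eq:comm}
\partial_\gamma\partial_hR=\partial_h\partial_\gamma R+\text{constant}.
\end{equation}
For $i\geq1$, this says that $\partial_hR$ is an eigenfunction. Its eigenvalue is locally constant in $h$, so it is trivial by connectedness. By downward induction on $i$, the group $N_1$ shifts $R$. Thus \eqref{eq:comm} holds for all $h\in G^0$.

Take $h=h_\lambda$. By \eqref{eq:heis}, up to constants the right side of \eqref{eq:comm} equals $\lambda vm$, and so it equals $\partial_\gamma(\lambda vt)$, where $t\in[0,1)$. Hence $\partial_{h_\lambda}R-\lambda vt$ is an eigenfunction, and by continuity in $\lambda$ it is constant. Since $t$ is uniformly distributed, the functions $e(R\circ h_\lambda)$ with $\lambda\in v^{-1}\Z$ are orthonormal. But they lie in one orbit of the compact group $C$, which is a contradiction.
\end{proof}

\section{Actions of torsion-free groups are factors of translational systems}\label{sec:pos}

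\noindent Here we prove Theorem \ref{thm:pos}, so $\Gamma$ is countable, abelian and torsion-free. A minimal action of $\Gamma$ on a compact metric space has \emph{order $k$} if its dynamical $(k+1)$-cubes are determined by all but one of their vertices. Such a system is distal, and its dynamical cubes make it a $k$-step nilspace system \cite[Theorem 7.14]{GGY}. Factor maps between minimal distal systems are fibrations \cite{GL}. The class of minimal systems of order $k$ is clearly closed under countable inverse limits.

Our plan is to extend the given system until all its morphisms to finite-rank nilspaces lift through fibrations, and then to obtain translations as lifts. Simplifying a system by extending it is an idea going back to Austin \cite{Austin}, and it is used in \cite{JST-td,JST-towers}. The idea of lifting an orbit and taking the closure of its shifts comes from \cite{CGS-via}.

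\begin{defn}
Let $X$ be a minimal $\Gamma$-system of order $k$ with a base point $x_0$. A \emph{lifting problem} on $X$ is a triple $(p,f,y')$, where $p:Y'\to Y$ is a fibration of $k$-step finite-rank nilspaces, $f:X\to Y$ is a morphism, and $p(y')=f(x_0)$. A \emph{solution} is a morphism $f':X\to Y'$ with $p\circ f'=f$ and $f'(x_0)=y'$.
\end{defn}

\noindent In what follows, an \emph{extension} is a minimal $\Gamma$-system of order $k$ with a factor map preserving base points. Lifting problems and their solutions pull back to extensions.

\begin{lemma}\label{lem:one}
Every lifting problem on $X$ has a solution on some extension of $X$.
\end{lemma}
\begin{proof}
The map $g(\gamma)=f(\gamma x_0)$ is a morphism $\mc D_1(\Gamma)\to Y$. We claim that there is a morphism $g':\mc D_1(\Gamma)\to Y'$ with $p\circ g'=g$ and $g'(0)=y'$. The group $\Gamma$ is an increasing union of finitely generated free abelian groups, so by compactness we may assume that $\Gamma=\Z^n$. By induction on $k$, the map $\pi_{k-1}\circ g$ lifts to a morphism $g''$ into $Y'_{k-1}$ with $g''(0)=\pi_{k-1}(y')$. By (N4), the map $(p,\pi_{k-1}):Y'\to Y\times_{Y_{k-1}}Y'_{k-1}$ is a fibration. It is a degree-$k$ extension by the compact abelian Lie group $\ker\phi_k$. Every such extension of the free nilspace $\mc D_1(\Z^n)$ splits \cite[Theorem 4.1]{CGS-free}, so $(g,g'')$ lifts to $Y'$. Adding a constant from $\ker\phi_k$ gives the required value at $0$.

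The shift action on the compact space $\hom(\mc D_1(\Gamma),Y')$ is distal. Indeed, by induction on $k$, two proximal points have the same projection to $Y'_{k-1}$. They then differ by a $\ab_k(Y')$-valued polynomial, some sequence of whose shifts tends to $0$. Such a polynomial vanishes, since otherwise one of its iterated derivatives would be a nonzero constant.

Let $X^+$ be the orbit closure of $(x_0,g')$ in $X\times\hom(\mc D_1(\Gamma),Y')$, with base point $(x_0,g')$. It is distal, and hence minimal. Each evaluation map $X^+\to Y'$ sends dynamical cubes to cubes. These maps and the projection to $X$ separate points, so $X^+$ has order $k$. Evaluation at $0$ is the required solution.
\end{proof}

\begin{lemma}\label{lem:all}
The system $X$ has an extension $X'$ on which every lifting problem has a solution.
\end{lemma}
\begin{proof}
There are countably many finite-rank nilspaces up to isomorphism \cite[\S2.6]{Notes2}. Fix a representative of each class, and mark one point in each of its connected components. Given a problem $(p,f,y')$, use (N5) to choose $\beta'\in\Theta(Y')$ and $\beta\in\Theta(Y)$ such that $\beta'(y')$ and $\beta(p(y'))$ are marked. The problem is equivalent to $(\beta\circ p\circ\beta'^{-1},\beta\circ f,\beta'(y'))$. By Lemma \ref{lem:open}, there are only countably many problems of this last form.

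Applying Lemma \ref{lem:one} to these in turn and taking the inverse limit, we obtain an extension $X^{(1)}$ that solves all problems on $X$. In the same way, let $X^{(m+1)}$ solve all problems on $X^{(m)}$, and put $X'=\varprojlim X^{(m)}$. By (N2), every problem on $X'$ is pulled back from some $X^{(m)}$, so it has a solution.
\end{proof}

For $c,c':\{0,1\}^m\to Y$ and $i\geq1$, the \emph{arrow} $\langle c,c'\rangle_i$ is the map on $\{0,1\}^{m+i}$ sending $(v,w)$ to $c'(v)$ if $w=1^i$, and to $c(v)$ otherwise. A continuous map $\alpha:Y\to Y$ lies in the group $\Theta_i(Y)$ of translations of height $i$ if and only if $\langle c,\alpha\circ c\rangle_i$ is a cube for every cube $c$ \cite[Lemma 3.2.32]{Notes1}. Here $\Theta_1(Y)=\Theta(Y)$.

Consider the pairs $(y,y')$ with $\pi_{i-1}(y)=\pi_{i-1}(y')$, and declare $(c,c')$ to be a cube when $\langle c,c'\rangle_i$ is one. This gives the \emph{$i$-th arrow space} of $Y$. Being joined by a $1$-cube is an equivalence relation on it, and each class, called a \emph{component}, is a compact $k$-step nilspace (see \cite[\S3.1]{Notes1}).

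\begin{proposition}\label{prop:trans}
Let $X'$ be as in Lemma \ref{lem:all}, with base point $x_0$. If $\pi_{i-1}(x_1)=\pi_{i-1}(x_0)$, then some $\alpha\in\Theta_i(X')$ sends $x_0$ to $x_1$.
\end{proposition}
\begin{proof}
By (N2), the nilspace $X'$ is a strict inverse limit of finite-rank nilspaces $Y^{(n)}$. Denote the limit maps by $\psi_n$ and the connecting maps by $p_n:Y^{(n+1)}\to Y^{(n)}$, and take $Y^{(0)}$ to be a point. Let $E_n$ be the component of $(\psi_n(x_0),\psi_n(x_1))$ in the $i$-th arrow space of $Y^{(n)}$. Let $P_n=Y^{(n+1)}\times_{Y^{(n)}}E_n$, where $E_n$ maps to $Y^{(n)}$ by the first coordinate. We claim that
\[
\rho_n:E_{n+1}\to P_n,\qquad (y,y')\mapsto\big(y,(p_n(y),p_n(y'))\big),
\]
is a fibration of finite-rank nilspaces.

Let $(c,c')$ be an $m$-corner on $E_{n+1}$ with $m\geq1$. A completion of its image consists of a completion $\bar c$ of $c$ and a completion $b$ of $p_n\circ c'$ such that $\langle p_n\circ\bar c,b\rangle_i$ is a cube. Now $\langle\bar c,c'\rangle_i$ is an $(m+i)$-corner on $Y^{(n+1)}$. Since $p_n$ is a fibration, this corner has a completion lying over $\langle p_n\circ\bar c,b\rangle_i$. This yields the required completion of $(c,c')$. The case $m=1$ also shows that $\rho_n$ is surjective.

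The same argument, with $Y^{(n)}\to Y^{(0)}$ in place of $p_n$, shows that $E_n\to Y^{(n)}$ is a fibration. So $P_n$ is a compact nilspace by (N4). Both $E_{n+1}$ and $P_n$ have injective morphisms into products of two finite-rank nilspaces. By (N2), each of them therefore has an injective fibration onto a finite-rank nilspace, and an injective fibration is an isomorphism. This proves the claim.

We now construct morphisms $(\psi_n,\alpha_n):X'\to E_n$ with $\alpha_n(x_0)=\psi_n(x_1)$ and $p_n\circ\alpha_{n+1}=\alpha_n$. The case $n=0$ is trivial. Given $\alpha_n$, the morphism $(\psi_{n+1},(\psi_n,\alpha_n)):X'\to P_n$, the fibration $\rho_n$ and the point $(\psi_{n+1}(x_0),\psi_{n+1}(x_1))$ form a lifting problem. A solution provides $\alpha_{n+1}$.

The maps $\alpha_n$ define a continuous map $\alpha:X'\to X'$ with $\alpha(x_0)=x_1$. For every cube $c$, the arrow $\langle c,\alpha\circ c\rangle_i$ projects to a cube on each $Y^{(n)}$, so it is a cube. Hence $\alpha\in\Theta_i(X')$.
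\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Lemma \ref{lem:all} and the case $i=1$ of Proposition \ref{prop:trans} give the first statement. For the second, by \cite[Theorem 5.11]{CS} an ergodic system of order $k$ is isomorphic to an ergodic $k$-step nilspace system $X$. As in Section \ref{sec:groups}, this system is minimal. It has order $k$, because its dynamical cubes are nilspace cubes. Let $X'$ be an extension as above, equipped with its Haar measure, which is $\Theta(X')$-invariant. Then $X'$ is a $k$-step translational system with $G=\Theta(X')$. Minimal $\Gamma$-systems of finite order are uniquely ergodic \cite{AJS}. So the Haar measure on $X'$ is ergodic, and it projects to the given measure on $X$.
\end{proof}

\begin{remark}
The groups $G_i=\Theta_i(X')$ form a filtration of degree $k$. By Proposition \ref{prop:trans}, the orbit $G_ix_0$ is a fibre of $\pi_{i-1}$, so it is closed. Thus $X'$ is also a translational system of degree $k$ in the filtered sense of \cite{AJS}.
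\end{remark}

\begin{remark}
For a countable torsion-free abelian group and $k\geq3$, Theorems \ref{thm:groups} and \ref{thm:neg} show that all ergodic systems of order $k$ are inverse limits of translational systems if and only if the group is finitely generated. Three matters are not settled here. Theorem \ref{thm:neg} says nothing about direct sums of $\Z^d$ with an infinite group of bounded exponent. We have not determined exactly which groups with torsion satisfy the conclusion of Theorem \ref{thm:pos}. Nor have we decided whether locally compact groups suffice in that theorem when $\Gamma$ has finite rank.
\end{remark}

\end{document}
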